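\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\hat}{\widehat}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}

\begin{document}
\title{Separating cooperativity from heterogeneity in the total current of multiple ion channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ion channels in a cluster are observed only through their total current. Current methods for inferring cooperativity treat the channels as exchangeable, and can mistake independent but unequal channels for interacting ones. We show that the two explanations can be told apart. Consider unequal channels with arbitrary hidden kinetic schemes, coupled through an arbitrary network by reciprocal interactions of one sign. We prove that their total current never has the law of a superposition of independent channels, whatever the number and the kinetics of the latter. For two-state channels, reciprocity is not needed. For reciprocal interactions, an explicit index of the current at three time points gives the sign of the cooperativity. It leads to a consistent test with a finite-sample level for filtered and noisy recordings. Finally, for $L$ channels with weak pairwise coupling of strength $J\gtrsim 1/L$, an idealised recording of length $L/J^2$ is necessary and, up to logarithmic factors, sufficient. The lower bound already holds for identical two-state channels, so heterogeneity and hidden states cost at most logarithmic factors.
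\end{abstract}

\section{Introduction}
Ion channels often sit in dense clusters, and whether they influence each other's gating is a long-standing question in electrophysiology (see \cite{Rios} for the case of ryanodine receptors). A voltage-clamp experiment reports how many channels are open, but not which ones. Any evidence of cooperativity therefore has to be extracted from a sum.

\subsection{Inference from the total current}
Models of interacting channels, and the laws of their superpositions, are studied in \cite{Kel,Ball,CK}. Vanegas et al.~\cite{Van} introduced vector norm dependent Markov chains, which cover both signs of cooperativity. Requadt et al.~\cite{IDC} combined this model with robust idealisation in their IDC procedure. Most recently, Requadt and Li~\cite{RL} developed a continuous-time counterpart, the sum-dependent Markov chain (SDMC). They proved identifiability, constructed an asymptotic test, and reported negative cooperativity for ryanodine receptors.

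For channels with one conducting level, \cite{Van,IDC,RL} assume that the channels are exchangeable and that each has one open and one closed state. Cooperativity is then read off from the way the rates per channel vary with the number of open channels.

\subsection{Unequal channels and hidden states}
These assumptions affect the conclusion. Take two \emph{independent} channels with opening rates $1$ and $9$, and closing rates $1$. In equilibrium, the mean opening rate per closed channel is $5$ when no channel is open, and $1.8$ when one is open. In an SDMC, such a drop means strong negative cooperativity. Amplitude histograms cannot resolve the ambiguity, as pointed out by Kenyon and Bauer~\cite{KB}. Moreover, real channels usually have several states of the same conductance, so that even a single channel is not Markovian. It is thus unclear whether apparent cooperativity could always be explained by independent channels with sufficiently complicated kinetics.

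Superpositions of independent channels with general kinetics are analysed in \cite{Yeo,FR}. Dabrowski and McDonald~\cite{DM} give a goodness-of-fit test for independent channels of a small number of types. In electron counting, factorial cumulants provide sufficient criteria for the presence of interactions \cite{KFB}. To our knowledge, no earlier result shows that every interaction of a given sign between unequal channels differs from every independent explanation.

\subsection{Contribution of this paper}
Let $S_t$ be the number of open channels. Suppose that $S$ rises by $k$ during a short window, and ask whether the whole rise falls into one half of the window. For Markov channels with hidden states,
\begin{equation}\label{e:split}
\PP\bigl(S_h\in\{S_0,S_{2h}\}\bigm| S_{2h}-S_0=k\bigr)=2^{1-k}\bigl(1+\kappa_k h+O(h^2)\bigr),\qquad h\to0.
\end{equation}
We call $\kappa_k$ the \emph{splitting index}. Without interaction, heterogeneity and hidden states affect only the second order in \eqref{e:split}. Cooperativity appears at the first order. This has three consequences.

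First, cooperativity is identifiable against all independent explanations (Theorem~\ref{t:ident}). For $L$ unequal multi-state channels with reciprocal coupling of one sign, $\kappa_L$ has the sign of the cooperativity. In contrast, $\kappa_L=0$ whenever $S$ is a sum of independent binary processes, which need not be Markovian, stationary or identically distributed. For two-state channels we exclude independent explanations without assuming reciprocity. These statements hold for all parameter values, with no genericity or weak coupling condition.

Second, we give a test for filtered recordings with noise of unknown distribution (Theorem~\ref{t:test}). Its level holds in finite samples, with no knowledge of the number of channels or their kinetic schemes, and with no mixing condition.

Third, we determine, up to logarithmic factors, the recording length needed to detect weak pairwise coupling in a large cluster (Theorem~\ref{t:rate}). It is linear in the number of channels.

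Conditioning on the number of events in a short window is also the idea behind jitter methods for spike trains \cite{Ama}. There, however, the source of each event is observed.

\subsubsection*{Organisation of the paper}
Section~\ref{s:model} sets up the models. Section~\ref{s:method} contains the index, the identifiability theorem and the test. Large clusters are treated in Section~\ref{s:large}, with three estimates deferred to the appendix. Section~\ref{s:disc} discusses the scope of the results.

\section{Statistical modelling}\label{s:model}

\subsection{Measurement model}\label{ss:meas}
As in \cite{IDC}, the data on $[0,T]$ are
\begin{equation}\label{e:data}
y_t=(\rho*S)(t)+\varepsilon_t ,
\end{equation}
where $t$ runs through an equidistant sampling grid. We take the current to be calibrated, so that the baseline is $0$ and each open channel contributes $1$. The filter $\rho$ has integral one and support in $[0,\delta]$, where $\delta$ is a multiple of the sampling interval. The noise is independent of the channels, and the noise up to any time $t$ is independent of the noise from $t+\delta$ on. For some $\gamma>0$ and all $t$,
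\[
\PP(\varepsilon_t\ge 1/2)\le 1/2-\gamma\quad\text{and}\quad \PP(\varepsilon_t\le -1/2)\le 1/2-\gamma .
\]
The noise may be heterogeneous and need not have any moments.

\subsection{Coupled Markov model}\label{ss:coupled}
Let $L\ge2$ and $[L]=\{1,\dots,L\}$. Channel $i$ has a finite state space, divided into closed states $\mathcal C_i$ and open states $\mathcal O_i$, and an irreducible rate matrix $q_i$. We assume that at least one gating transition is possible in both directions: $q_i(c_i,o_i)\,q_i(o_i,c_i)>0$ for some $c_i\in\mathcal C_i$ and $o_i\in\mathcal O_i$. State spaces and rates may differ between channels, and detailed balance is not required.

For a joint state $z=(z_1,\dots,z_L)$, let $x=x(z)\subseteq[L]$ be the set of open channels. One channel moves at a time. Channel $i$ jumps from $a$ to $b$ at rate
\[
\lambda_i(x)\,q_i(a,b)\ \text{ for an opening},\qquad \mu_i(x)\,q_i(a,b)\ \text{ for a closing},\qquad q_i(a,b)\ \text{ otherwise}.
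\]
The factors $\lambda_i(x)$, $i\notin x$, and $\mu_i(x)$, $i\in x$, are arbitrary positive numbers. The resulting chain $(Z_t)$ is irreducible, and we start it from its stationary law $\pi$. We call it an \emph{ensemble}, and set $S_t=|x(Z_t)|$.

\begin{Def}[Cooperative behaviour]\label{d:coop}
An ensemble is \emph{positively cooperative} if
\begin{equation}\label{e:coop}
\lambda_i(x)\ge\lambda_i(\emptyset)\quad\text{and}\quad\mu_i(x)\ge\mu_i([L])\qquad\text{for all admissible } i,x,
\end{equation}
with at least one strict inequality. It is \emph{negatively cooperative} if the same holds with all inequalities reversed. It is \emph{reciprocal} if
\[
\lambda_i(x)\,\lambda_j(x\cup\{i\})=\lambda_j(x)\,\lambda_i(x\cup\{j\})\qquad\text{for all $x$ and all distinct } i,j\notin x .
\]
\end{Def}

Condition \eqref{e:coop} is modelled on the definition in \cite{Van,IDC}. It holds if open channels promote the opening and hinder the closing of the others. If equality holds throughout, the channels are independent.

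Reciprocity says that $i$ changes the opening rate of $j$ by the same factor as $j$ changes that of $i$. It is automatic for SDMCs, where $\lambda_i(x)$ depends only on $|x|$. It also holds for \emph{pairwise coupling},
\begin{equation}\label{e:pair}
\lambda_i(x)=\exp\Bigl(\sum_{j\in x}A_{ij}\Bigr),\qquad \mu_i(x)=\exp\Bigl(-\sum_{j\in x}B_{ij}\Bigr),
\end{equation}
where $A$ and $B$ have zero diagonal and $A$ is symmetric. Allosteric couplings of this kind are used for ryanodine receptors \cite{Stern}.

\subsection{Independent channels}\label{ss:null}
For identifiability we use the widest notion of an independent explanation.

\begin{Def}[Decomposability]
The process $(S_t)_{t\ge0}$ is \emph{decomposable} if it has the law of $Y_1+\dots+Y_{L'}$ for some finite $L'$, where the $Y_i$ are independent $\{0,1\}$-valued processes with c\`adl\`ag paths.
\end{Def}

For testing we need a bound on the speed of the channels. By \emph{independent Markov channels} we mean finitely many time-homogeneous Markov jump processes with bounded rates that evolve independently. Each lives on an arbitrary measurable space, divided into open and closed states. Their joint state is again denoted by $Z_t$.

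\section{Methodology}\label{s:method}

\subsection{The splitting index}
For an ensemble, or for independent Markov channels, write the generator of $(Z_t)$ as
\[
Q=U+D+W .
\]
Here $U$ is the kernel of opening rates and $W$ is the kernel of closing rates. The remainder $D$ contains the diagonal and the transitions that leave $S$ unchanged. For $k\ge2$ put
\[
\psi_k(s_0,s_1,s_2)=\ind(s_2-s_0=k)\bigl(\ind(s_1\in\{s_0,s_2\})-2^{1-k}\bigr).
\]
We write $\one$ for the constant function and $\EE_z$ for expectation given $Z_0=z$.

\begin{Lem}\label{l:exp}
Let the total jump rate be at most $R$. Then $\EE_z\psi_k(S_0,S_h,S_{2h})$ is a power series in $h$ whose $n$-th coefficient is at most $(4R)^n/n!$ in modulus. The coefficients of order $n\le k$ vanish, and the one of order $k+1$ is $\phi_k(z)$, where
\begin{equation}\label{e:phi}
\phi_k=\frac{2}{k!}\Bigl(\frac{M_0+M_k}{2}-\frac1{k+1}\sum_{a=0}^kM_a\Bigr),\qquad M_a=U^aDU^{k-a}\one .
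\end{equation}
For independent Markov channels,
\begin{equation}\label{e:Gamma}
\Gamma:=U^2D-2UDU+DU^2=0,
\end{equation}
and $\phi_k\equiv0$ for every $k$.
\end{Lem}

\begin{proof}
Expand the two transition kernels $e^{hQ}$. Since $|\psi_k|\le1$ and the kernel $Q$ has total variation at most $2R$, the bound on the coefficients follows. Now expand the powers of $Q$ into words in $U,D,W$. A word that raises $S$ by $k$ has length at least $k$. Those of length $k$ and $k+1$ are $U^k$ and $U^aDU^{k-a}$. With $M=\sum_aM_a$, and up to terms $O(h^{k+2})$,
\begin{align*}
\PP_z(S_{2h}-S_0=k)&=\frac{(2h)^k}{k!}U^k\one+\frac{(2h)^{k+1}}{(k+1)!}M,\\
\PP_z\bigl(S_{2h}-S_0=k,\ S_h\in\{S_0,S_{2h}\}\bigr)&=\frac{2h^k}{k!}U^k\one+h^{k+1}\Bigl(\frac{2M}{(k+1)!}+\frac{M_0+M_k}{k!}\Bigr).
\end{align*}
Subtracting $2^{1-k}$ times the first line from the second gives \eqref{e:phi}.

For independent channels, $U=\sum_iU_i$ and $D=\sum_iD_i$, and operators with different indices commute. As $\Gamma$ is the double commutator $[U,[U,D]]$, it equals $\sum_i(U_i^2D_i-2U_iD_iU_i+D_iU_i^2)$. A channel cannot open twice without closing in between, so $U_i^2=U_iD_iU_i=0$. This proves \eqref{e:Gamma}. Finally, $M_{a+1}-2M_a+M_{a-1}=U^{a-1}\Gamma U^{k-a-1}\one=0$. Thus $M_a$ is affine in $a$, and \eqref{e:phi} vanishes.
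\end{proof}

For an ensemble and $2\le k\le L$, the lemma yields \eqref{e:split} with
\begin{equation}\label{e:kappa}
\kappa_k=\frac{k!\,\pi\phi_k}{2\,\pi U^k\one}.
\end{equation}
Since $L$ is the largest value of $S$, the number $\kappa_L$ is determined by the law of $S$ alone.

\subsection{Identifiability of cooperativity}

\begin{Thm}[Identifiability]\label{t:ident}
Consider an ensemble as in Section~\ref{ss:coupled}.
\begin{enumerate}
\item[(i)] If it is reciprocal, there are numbers $a_i,b_i>0$ such that
\begin{equation}\label{e:formula}
\kappa_L=\sum_{x\subseteq[L]}\frac{1}{(L+1)\binom{L}{|x|}}\Bigl(\sum_{i\notin x}a_i\bigl(\lambda_i(x)-\lambda_i(\emptyset)\bigr)+\sum_{i\in x}b_i\bigl(\mu_i(x)-\mu_i([L])\bigr)\Bigr).
\end{equation}
Hence $\kappa_L>0$ under positive cooperativity and $\kappa_L<0$ under negative cooperativity.
\item[(ii)] If $S$ is decomposable, then $\kappa_L=0$.
\item[(iii)] Let the ensemble be positively or negatively cooperative. If it is reciprocal, or if every channel has two states, then $S$ is not decomposable.
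\end{enumerate}
\end{Thm}

\begin{proof}
(i) Let $\chi_i(a)$ be the total $q_i$-rate of gating transitions (openings or closings) out of the state $a$. Write $D=D^\circ-V$. Here $D^\circ=\sum_iD_i^\circ$ generates the moves within the classes $\mathcal C_i$ and $\mathcal O_i$, and $V$ is multiplication by the total gating rate
\begin{equation}\label{e:v}
v(z)=\sum_{i\notin x}\lambda_i(x)\chi_i(z_i)+\sum_{i\in x}\mu_i(x)\chi_i(z_i).
\end{equation}
Put $K(z,z')=\prod_iq_i(z_i,z_i')$ if all channels are closed in $z$ and open in $z'$, and $K(z,z')=0$ otherwise.

Open all channels one after another. By reciprocity, the product of the factors $\lambda_i$ is unchanged when two consecutive openings are swapped. So it has the same value $\Lambda$ for all $L!$ orders, and $U^L=L!\Lambda K$. A given channel is among the first $a$ in a fraction $a/L$ of the orders. Therefore
\[
U^aD^\circ U^{L-a}=L!\Lambda\bigl((1-a/L)D^\circ K+(a/L)KD^\circ\bigr),
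\]
which is affine in $a$ and does not contribute to \eqref{e:phi}. Next, let $z^x$ agree with $z'$ on $x$ and with $z$ elsewhere. Then
\[
U^aVU^{L-a}(z,z')=L!\Lambda K(z,z')\binom La^{-1}\sum_{|x|=a}v(z^x).
\]
We split
\begin{align}
v(z^x)&=\sum_{i\notin x}\lambda_i(\emptyset)\chi_i(z_i)+\sum_{i\in x}\mu_i([L])\chi_i(z_i')+g(x),\label{e:vg}\\
g(x)&=\sum_{i\notin x}\bigl(\lambda_i(x)-\lambda_i(\emptyset)\bigr)\chi_i(z_i)+\sum_{i\in x}\bigl(\mu_i(x)-\mu_i([L])\bigr)\chi_i(z_i').\notag
\end{align}
Averaged over $|x|=a$, the first two sums in \eqref{e:vg} are again affine in $a$. Moreover $g(\emptyset)=g([L])=0$. Now \eqref{e:phi} and \eqref{e:kappa} give \eqref{e:formula}, where $a_i$ and $b_i$ are the means of $\chi_i(z_i)$ and $\chi_i(z_i')$ under weights proportional to $\pi(z)K(z,z')$. Both are positive, because $(z_i,z_i')=(c_i,o_i)$ has positive weight.

\medskip
(ii) The $Y_i$ have no assumed regularity, so Lemma~\ref{l:exp} does not apply to them. We derive the regularity we need from that of $S$.

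Fix $T>0$. Let $E$ be the event that $S_0=0$ and that $S$ has exactly $L$ jumps in $(0,T]$, each of size $+1$. On $E$, the jump times $t_1<\dots<t_L$ have the sub-probability density
\begin{equation}\label{e:H}
H(t_1,\dots,t_L)=\pi e^{t_1D}Ue^{(t_2-t_1)D}U\cdots Ue^{(T-t_L)D}\one .
\end{equation}
This formula defines an entire function, and $\PP(E)>0$.

\emph{Step 1: independent opening times.} Let $S=\sum_iY_i$. At a fixed time $t>0$, the independent variables $Y_i(t)-Y_i(t-)$ sum to zero almost surely, so each is almost surely constant. A nonzero constant would force $S_t=S_{t-}\ge1$ almost surely, which is false. Thus no $Y_i$ has a fixed jump time. By independence, almost surely no two of them jump together.

The largest value of $S_T$ is $L$. Hence exactly $L$ of the processes, say $Y_1,\dots,Y_L$, have $\PP(Y_i(T)=1)>0$. Up to a null set, $E$ is the event that each of these starts at $0$ and jumps exactly once, while the others stay at $0$. This is a product event. Given $E$, the $L$ opening times are therefore independent. They have densities $f_1,\dots,f_L$, since their order statistics have a density. Consequently
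\begin{equation}\label{e:per}
H(t_1,\dots,t_L)=\PP(E)\sum_{\sigma}\prod_{a=1}^Lf_{\sigma(a)}(t_a)
\end{equation}
for almost all $0<t_1<\dots<t_L<T$, where $\sigma$ runs over the permutations of $[L]$.

\emph{Step 2: regularity.} Consider $p_1(s)=\sum_if_i(s)$ and $p_2(s,t)=\sum_{i\ne j}f_i(s)f_j(t)$. They are sums of one- and two-dimensional marginals of $H/\PP(E)$, that is, of iterated integrals with limits among $0,s,t,T$. So $p_1$ has an entire version, and $p_2$ has a version that agrees with an entire function on $\{s<t\}$. With $F=(f_1,\dots,f_L)$,
\[
\mathcal K(s,t):=p_1(s)p_1(t)-p_2(s,t)=\langle F(s),F(t)\rangle\quad\text{almost everywhere}.
\]
By Fubini's theorem there is a set $\mathcal T\subseteq(0,T)$ of full measure such that, for each $t\in\mathcal T$, this holds for almost all $s$. Choose $t^1,\dots,t^p\in\mathcal T$ so that the vectors $F(t^l)$ form a basis of the span of $F(\mathcal T)$. A vector in this span is a fixed linear function of its inner products with the basis. Hence each $f_i$ is almost everywhere a linear combination of the functions $\mathcal K(\cdot,t^l)$. On $I=(0,\min_lt^l)$ it therefore agrees almost everywhere with an entire function.

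Replace each $f_i$ by that entire function. Then \eqref{e:per} holds on an open subset of $I^L$. By the identity theorem, it holds on all of $\mathbb R^L$.

\emph{Step 3: symmetry.} It follows that the entire function $H$ is symmetric. So its $L$ partial derivatives at the origin coincide. By \eqref{e:H}, the $a$-th one equals
\[
\pi U^{a-1}DU^{L-a+1}e^{TD}\one-\pi U^aDU^{L-a}e^{TD}\one .
\]
Thus $\pi U^aDU^{L-a}e^{TD}\one$ is affine in $a$ for every $T>0$. Letting $T\to0$ gives $\pi\phi_L=0$.

\medskip
(iii) The reciprocal case follows from (i) and (ii). Now let every channel have two states, and suppose that $S$ is decomposable. We identify $z$ with $x$, so that $D=-V$. Call $\emptyset=x^0\subset x^1\subset\dots\subset x^L=[L]$ a \emph{chain}, with \emph{increments} $v(x^a)-v(x^{a-1})$. By \eqref{e:H},
\begin{equation}\label{e:chains}
H(t_1,\dots,t_L)=\sum_{\text{chains}}w_{\text{chain}}\exp\Bigl(\sum_{a=1}^L\bigl(v(x^a)-v(x^{a-1})\bigr)t_a\Bigr),\qquad w_{\text{chain}}>0 .
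\end{equation}
Step 2 then shows that each $f_i$ is a finite sum of polynomials times real exponentials. The increments of every chain have the same sum. So $H(t,\dots,t)=L!\,\PP(E)\prod_if_i(t)$ is a nonzero multiple of a single exponential. In a product of such sums, the largest exponents add, as do the smallest exponents and the degrees of the leading polynomials. Hence each $f_i(t)$ is a nonzero multiple of $e^{\omega_it}$ for some real $\omega_i$.

Compare \eqref{e:per} with \eqref{e:chains}, using linear independence of exponentials. The increments of every chain are a permutation of $(\omega_1,\dots,\omega_L)$, and every permutation occurs.

We claim that $v$ is additive. For a value $\omega$ among the $\omega_i$, let $n_\omega(x)$ count the increments equal to $\omega$ along a chain from $\emptyset$ up to $x$. This number does not depend on the chain, because all such chains can be continued to $[L]$ in the same way. It is nondecreasing in $x$. Some chain begins with all its increments $\omega$, and reaches a set $x_\omega$ after them. Then $n_\omega(y)=|y|$ for all $y\subseteq x_\omega$. Taking singletons for $y$ shows that the sets $x_\omega$ are disjoint. Their sizes sum to $L$, so they partition $[L]$. For every $x$,
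\[
n_\omega(x)\ge n_\omega(x\cap x_\omega)=|x\cap x_\omega| .
\]
Both sides sum over $\omega$ to $|x|$, so equality holds. Thus $v(x)=v(\emptyset)+\sum_\omega\omega\,|x\cap x_\omega|$, as claimed.

In particular, $v(x)+v([L]\setminus x)=v(\emptyset)+v([L])$. By \eqref{e:vg}, this means $g(x)+g([L]\setminus x)=0$ for every $x$. All terms of $g$ have the same sign, so they all vanish. This contradicts the strict inequality in Definition~\ref{d:coop}.
\end{proof}

For an SDMC with rates $\lambda_s$ and $\mu_s$ per channel at level $s$, formula \eqref{e:formula} reads
\[
\kappa_L=\frac1{L+1}\sum_{s=1}^{L-1}\bigl((L-s)(\lambda_s-\lambda_0)+s(\mu_s-\mu_L)\bigr).
\]
So $\kappa_L$ is the excess gating rate caused by the interaction, averaged over the levels.

The sign condition in (iii) cannot be dropped. Place $L\ge3$ two-state channels with unit rates on a ring. Let $\mu_i\equiv1$ and $\lambda_i(x)=1+\frac12\bigl(\ind(i+1\in x)-\ind(i-1\in x)\bigr)$. Then $\sum_{i\notin x}\lambda_i(x)=L-|x|$. The channels interact, yet $S$ has exactly the law of a sum of $L$ independent channels.

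\subsection{Testing from noisy recordings}

\subsubsection{The procedure}
To extract a Taylor coefficient we use polynomial extrapolation. Markov's inequality states that $\norm{P'}_\infty\le2r^2\norm{P}_\infty$ for polynomials of degree at most $r$ on $[0,1]$. So the coefficient of $u^p$ in $P$ is at most $(2r^2)^p\norm P_\infty$ in modulus. By the Hahn--Banach and Riesz theorems, for $p\le r$ there is a signed measure $\nu_{p,r}$ on $[0,1]$ with
\begin{equation}\label{e:nu}
\int u^l\,d\nu_{p,r}(u)=\ind(l=p)\quad(0\le l\le r),\qquad\norm{\nu_{p,r}}\le(2r^2)^p,
\end{equation}
where $\norm\cdot$ is the total variation norm.

Let $R$ be an upper bound on the total jump rate. Let $m$ be the least odd positive integer with $m\ge\gamma^{-2}\log(1/(R\delta))$. Put
\[
\eta=R(m+1)\delta+2e^{-2\gamma^2m},\quad n=\lfloor RT\rfloor,\quad\zeta=n^{-1/2}+\eta,\quad r=\max\{3,\lceil\log(1/\zeta)\rceil\}.
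\]
We assume $n\ge1$ and $\eta\le1/2$. Note that $\eta=O(\delta\log(1/\delta))$ as $\delta\to0$. The procedure has three steps.
\begin{enumerate}
\item Let $t'$ be the first sampling time at or after $t$. Define $\hat S_t$ as the integer nearest to the median of $y_{t'+\delta},y_{t'+2\delta},\dots,y_{t'+m\delta}$.
\item With $t_j=j/R$, compute for $2\le k<r$
\[
\Theta_k=\frac1n\sum_{j=0}^{n-1}\int\psi_k\bigl(\hat S_{t_j},\hat S_{t_j+u/(4R)},\hat S_{t_j+u/(2R)}\bigr)\,d\nu_{k+1,r}(u).
\]
\item Reject independence at level $\alpha$ if, for some $k$,
\[
|\Theta_k|>\tau_k:=\norm{\nu_{k+1,r}}\Bigl(\sqrt{\frac{\log(2k(k-1)/\alpha)}{2n}}+3\eta+\frac1{r!}\Bigr).
\]
Let $\hat L$ be the largest value taken by at least a fraction $\sqrt\zeta$ of the $\hat S_{t_j}$. On rejection, report the sign of $\Theta_{\hat L}$, if this is defined.
\end{enumerate}

\subsubsection{Statistical guarantee}

\begin{Thm}[Level and consistency]\label{t:test}
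Assume model \eqref{e:data} and a total jump rate of at most $R$.
\begin{enumerate}
\item[(i)] For any number of independent Markov channels, with any initial law, the probability of rejection is at most $\alpha$.
\item[(ii)] Fix an ensemble, $R$ and $\gamma$. Let $T\to\infty$ and $\delta\to0$ in any manner. For each fixed $k$,
\[
\Theta_k=(4R)^{-k-1}\pi\phi_k+O_\PP\bigl(\zeta\log^{2k+2}(1/\zeta)\bigr).
\]
If the ensemble is reciprocal and positively or negatively cooperative, then with probability tending to one the test rejects, $\hat L=L$, and the reported sign is correct.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\mathcal F_j$ be generated by the channel states and the noise up to time $t_j$. Let $t\in[t_j,t_j+1/(2R)]$. Since $\eta\le1/2$, the estimate $\hat S_t$ is $\mathcal F_{j+1}$-measurable. The $m$ noise variables it uses are independent of each other and of $\mathcal F_j$.

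We have $\hat S_t=S_t$ unless $S$ jumps in $[t,t+(m+1)\delta]$, or the median of these noise variables has modulus at least $1/2$. The rate bound and Hoeffding's inequality therefore give
\begin{equation}\label{e:err}
\PP(\hat S_t\ne S_t\mid\mathcal F_j)\le\eta .
\end{equation}
Let $\Xi_j$ be the $j$-th summand of $\Theta_k$, and write $\nu=\nu_{k+1,r}$. The values of $\psi_k$ lie in an interval of length one. We combine \eqref{e:err}, Lemma~\ref{l:exp} with $h=u/(4R)$, and \eqref{e:nu}. Since $\sum_{l>r}1/l!\le1/r!$, this gives
\[
\bigl|\EE[\Xi_j\mid\mathcal F_j]-(4R)^{-k-1}\phi_k(Z_{t_j})\bigr|\le\norm\nu\,(3\eta+1/r!).
\]
Each $\Xi_j$ lies in a fixed interval of length $\norm\nu$. By the Azuma--Hoeffding inequality,
\begin{equation}\label{e:az}
\PP\Bigl(\Bigl|\Theta_k-\frac{(4R)^{-k-1}}{n}\sum_{j<n}\phi_k(Z_{t_j})\Bigr|>\tau_k\Bigr)\le\frac{\alpha}{k(k-1)} .
\end{equation}
Under independence $\phi_k\equiv0$, and summing over $k\ge2$ proves (i).

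For (ii), the chain $(Z_{t_j})_j$ is finite, irreducible and aperiodic. So the average of $\phi_k(Z_{t_j})$ is $\pi\phi_k+O_\PP(n^{-1/2})$. For every fixed $\alpha$ we have $\tau_k=O(\zeta\log^{2k+2}(1/\zeta))$, which tends to zero. The expansion of $\Theta_k$ now follows from \eqref{e:az}.

By \eqref{e:err}, the fraction of indices with $\hat S_{t_j}\ne S_{t_j}$ reaches $\sqrt\zeta$ with probability at most $\sqrt\zeta$. The frequency of $S_{t_j}=L$ has a positive limit. Hence $\PP(\hat L=L)\to1$. Finally, $\pi\phi_L$ has the sign of the cooperativity, by Theorem~\ref{t:ident}(i).
\end{proof}

\subsection{Practical issue}
The test needs bounds for $R$, $\delta$ and $\gamma$, but no model selection. In particular, underestimating $L$ does not affect the level. The sign, however, is read from rises through all $L$ levels, and these are very rare in large clusters. The next section shows that, for weak pairwise coupling, pairs and triples of jumps are enough.

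\section{Influence of $L$}\label{s:large}
In this section the idealised path $(S_t)_{0\le t\le T}$ is observed. Fix $d\ge2$ and $0<q_0\le1/4$. The positive constants $c$, $C$ and $J_0\le1/2$ depend only on $d$ and $q_0$. The values of $c$ and $C$ may change from line to line.

Let $\mathcal N(L)$ consist of all collections of at most $2L$ independent stationary Markov channels, each with jump rate at most one. Let $\mathcal A^+(L,J)$ consist of the ensembles of $L$ channels with pairwise coupling \eqref{e:pair} such that:
\begin{itemize}
\item each $q_i$ has at most $d$ states, exit rates at most $1$, and nonzero rates at least $q_0$;
\item all entries of $A$ and $B$ are nonnegative;
\item the matrix $G_{ij}=|A_{ij}|+|B_{ij}|$ has row and column sums at most $J_0$, and $L^{-1}\sum_{i,j}G_{ij}\ge J$.
\end{itemize}
Define $\mathcal A^-(L,J)$ likewise, with nonpositive entries. Thus $J$ measures the total coupling felt by an average channel. The network is unknown and may be sparse or dense.

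\begin{Thm}[Recording length]\label{t:rate}
There are constants $J_0,c,C>0$ such that the following holds for $L\ge2$ and $0<J\le J_0/2$.
\begin{enumerate}
\item[(i)] Let $\alpha\in(0,1)$ and $T\ge C\alpha^{-1}LJ^{-2}\log^{12}(L/J)$. Then there is a procedure that decides between $\mathcal N(L)$, $\mathcal A^+(L,J)$ and $\mathcal A^-(L,J)$ with error probability at most $\alpha$, uniformly over the three classes.
\item[(ii)] Let $L\ge C$, $J\ge9/L$ and $T\le cLJ^{-2}$. For either sign, there are members of $\mathcal A^\pm(L,J)$ and of $\mathcal N(L)$, each consisting of identical two-state channels, between which every test has error probabilities summing to at least $2/3$.
\end{enumerate}
\end{Thm}

The procedure uses a version of \eqref{e:Gamma} that tolerates many jumps per window. For $l=1,2,3$, let $u_l$ and $w_l$ be the numbers of upward and downward jumps of $S$ in $((l-1)h,lh]$. Put
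\[
\xi_h=\bigl((u_1-u_3)^2-u_1-u_3\bigr)\bigl(4-5(2w_2-w_1-w_3)\bigr).
\]
The following estimates are proved in Appendix~\ref{a:est}.

\begin{Lem}\label{l:est}
If $J_0$ is small enough, the following hold throughout the three classes.
\begin{enumerate}
\item[(a)] $\EE_z\xi_h=\frac{20}{3}\Gamma\one(z)\,h^3+\sum_{l\ge4}\beta_l(z)h^l$ for $h\le c$, where $|\beta_l|\le L^3C^l$.
\item[(b)] $\EE\xi_h^2\le CL^3$ for $h\le1/3$.
\item[(c)] On $\mathcal A^\pm(L,J)$, we have $\pm e^{Q}\Gamma\one(z)\ge cJL$ for every $z$.
\end{enumerate}
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
(i) Choose a constant $h_0\le1/3$ such that (a) applies for $h\le h_0$ and $|\beta_l|h_0^l\le L^32^{-l}$. Let $\Xi=\int\xi_{h_0u}\,d\nu_{3,r}(u)$. By (a) and \eqref{e:nu},
\[
\bigl|\EE_z\Xi-\tfrac{20}3h_0^3\,\Gamma\one(z)\bigr|\le8r^6L^32^{-r}.
\]
By (c), there is a constant $c_1>0$ with $\pm\frac{20}3h_0^3e^Q\Gamma\one\ge c_1JL$ on $\mathcal A^\pm(L,J)$. Take $r=\lceil C\log(L/J)\rceil$, with $C$ so large that the displayed error is at most $c_1JL/4$.

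For $0\le j<n=\lfloor T/2\rfloor$, let $\Xi_j$ be the statistic $\Xi$ computed from time $2j+1$ on. It is known at time $2j+2$. Consider its conditional mean given the channel states up to time $2j$. This mean is at least $3c_1JL/4$ on $\mathcal A^+$ and at most $-3c_1JL/4$ on $\mathcal A^-$. On $\mathcal N$ its modulus is at most $c_1JL/4$, by \eqref{e:Gamma}.

The centred variables are martingale differences. By (b) and Minkowski's inequality, their variance is at most $Cr^{12}L^3$. Decide by comparing $n^{-1}\sum_j\Xi_j$ with $\pm c_1JL/2$. By Chebyshev's inequality, the error probability is at most $Cr^{12}L/(nJ^2)$. This proves (i).

\medskip
(ii) Take two-state channels with opening rate $\frac12e^{-\theta L/2}$ and closing rate $\frac12$. Let $B=0$ and $A_{ij}=\theta$ for $i\ne j$, where $\theta$ has the required sign and $J\le|\theta|(L-1)\le2J$. Then $|\theta|L\le1$, and the ensemble lies in $\mathcal A^\pm(L,J)$. Its sum is a birth--death chain with death rate $s/2$ and birth rate
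\[
b_1(s)=\tfrac12(L-s)e^{\theta(s-L/2)}.
\]
The tangent to $b_1$ at $L/2$ is $b_0(s)=\lambda'(L'-s)$, where
\[
\lambda'=\frac12\Bigl(1-\frac{\theta L}2\Bigr)\in\Bigl[\frac14,\frac34\Bigr],\qquad L'=\frac L2+\frac{L/2}{1-\theta L/2}\in\Bigl[\frac{5L}6,\frac{3L}2\Bigr].
\]
We have $dL'/d\theta\ge L^2/9$, and $\theta$ ranges over an interval of length at least $J/L\ge9/L^2$. So we can choose $\theta$ to make $L'$ an integer. The chain with birth rate $b_0(s)$ and death rate $s/2$ is then the sum of $L'$ independent identical channels, and its stationary version lies in $\mathcal N(L)$. Taylor's theorem gives $|b_1(s)-b_0(s)|\le C(J/L)(s-L/2)^2$ on $[0,L]$.

Start both chains at $\lfloor L/2\rfloor$, and call their laws $\PP_1$ and $\PP_0$. By the coupling bound \eqref{e:contract} in the appendix, the path after time $t_0=C\log L$ is in each case within $1/12$ of the stationary path in total variation. It therefore suffices to show that $\PP_0$ and $\PP_1$ are within $1/6$ on $[0,T']$, where $T'=T+t_0$.

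Under $\PP_0$, $S_t$ is a sum of $L'$ independent Bernoulli variables, and its mean is within $1$ of $L/2$. Hence $\EE_0(S_t-L/2)^4\le CL^2$. Let $\sigma$ be the exit time from $[L/4,3L/4]$. Bounding the expected number of exits with Hoeffding's inequality gives $\PP_0(\sigma\le T')\le CLT'e^{-cL}$. Before $\sigma$, both birth rates are at least $cL$. So the Kullback--Leibler divergence between the stopped laws is
\[
\EE_0\int_0^{\sigma\wedge T'}\Bigl(b_0\log\frac{b_0}{b_1}-b_0+b_1\Bigr)(S_t)\,dt\le\EE_0\int_0^{\sigma\wedge T'}\frac{(b_0-b_1)^2}{b_1}(S_t)\,dt\le\frac{CT'J^2}{L}.
\]
By Pinsker's inequality, the total variation distance between $\PP_0$ and $\PP_1$ on $[0,T']$ is at most $C(T'J^2/L)^{1/2}+CLT'e^{-cL}$. Here $T'\le CL^3$. The bound is at most $1/6$ once $L$ is large and $TJ^2/L$ is small.
\end{proof}

The two systems in (ii) are both SDMCs, with different numbers of channels. A recording length of order $L/J^2$ is thus needed even within that model, as soon as the number of channels is unknown. By (i), unequal channels, hidden states and an unknown network add at most logarithmic factors.

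\section{Discussion}\label{s:disc}
Cooperativity of either sign can be established from the total current without assuming that the channels are alike or that they have only two states. In particular, the confounding of negative cooperativity with heterogeneity disappears once the dynamics are used. A finding of cooperativity obtained under an exchangeable model can therefore be checked against independent channels with arbitrary kinetics.

Several limits should be noted. The interactions considered here act on the gating transitions, through the open or closed status of the other channels. We have not settled whether Theorem~\ref{t:ident}(iii) holds for multi-state channels without reciprocity. A rejection shows dependence, which could also stem from a common, rapidly switching environment. Theorem~\ref{t:test} assumes calibrated and equal conductances, and its consistency statement requires a filter that is short relative to the kinetics. Theorem~\ref{t:rate} concerns idealised recordings. The constants are not optimised, and we have not evaluated the procedures on experimental data.

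\appendix
\section{Proof of Lemma~\ref{l:est}}\label{a:est}

\subsection*{Proof of (a)}
Let $g$ and $\tilde g$ take the values $(1,0,-1)$ and $(-1,2,-1)$, respectively, on $(0,1]$, $(1,2]$, $(2,3]$. Then $P=(u_1-u_3)^2-u_1-u_3$ is the sum of $g(s/h)g(t/h)$ over ordered pairs of distinct upward jump times. Likewise, $\tilde P=2w_2-w_1-w_3$ is the sum of $\tilde g(t/h)$ over downward jump times. We have $\xi_h=4P-5P\tilde P$. The joint intensity of jumps of types $T_1,\dots,T_p\in\{U,W\}$ at times $t_1<\dots<t_p$ is
\begin{equation}\label{e:int}
e^{t_1Q}T_1e^{(t_2-t_1)Q}T_2\cdots T_p\one(z).
\end{equation}
Only $p=2$ and $p=3$ occur.

\emph{Size of the coefficients.} For $0\le s\le1$, let $\norm f_s$ be the infimum of $\sum_Ie^{s|I|}\sup|f_I|$ over all decompositions $f=\sum_If_I$ in which $f_I$ depends only on the channels in the set $I$. This norm is submultiplicative and dominates the supremum norm. From
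\[
\lambda_i=\prod_j\bigl(1+(e^{A_{ij}}-1)\ind(j\in x)\bigr)
\]
we get $\norm{\lambda_i}_1\le C$, and similarly $\norm{\mu_i}_1\le C$. On $\mathcal N(L)$ these factors equal one. Hence $U$ and $W$ have operator norm at most $CL$ for each $\norm\cdot_s$.

Only moves of channels in $I$ contribute to $Qf_I$. Therefore $\norm{Qf_I}_s\le C|I|e^{s|I|}\sup|f_I|$, and
\[
\norm{Qf}_{s'}\le\frac{C}{s-s'}\norm f_s,\qquad0\le s'<s\le1 .
\]
Apply to $\one$ a word with $l$ letters $Q$ and at most three letters $U,W$. Lowering $s$ by $1/l$ at each $Q$ bounds the result by $L^3C^{l+1}l!$. Now expand the exponentials in \eqref{e:int}. The terms with $l$ letters $Q$ have scalar coefficients summing to $t_p^l/l!\le(3h)^l/l!$. Integrating over $t_1,\dots,t_p$ gives the stated bound on the coefficients.

\emph{Leading terms.} Let $\Phi(t)=\int_0^tg$, so that $\Phi(3)=0$. The term of order $h^2$ in $\EE_zP$ is a multiple of $\Phi(3)^2$ and vanishes. Next,
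\[
\iint g(s)g(t)\min(s,t)\,ds\,dt=\int\Phi^2,\qquad\iint g(s)g(t)|s-t|\,ds\,dt=-2\int\Phi^2 .
\]
Using $Q\one=0$, the coefficient of $h^3$ in $\EE_zP$ is thus
\[
\Bigl(\int\Phi^2\Bigr)(QU^2-2UQU)\one=\Bigl(\int\Phi^2\Bigr)[U,[U,Q]]\one=\frac53\bigl(\Gamma+[U,[U,W]]\bigr)\one .
\]
In $\EE_zP\tilde P$, fix the rescaled time $t$ of the downward jump. The two upward jumps lie both before it, on either side of it, or both after it. These cases have weights $\Phi(t)^2$, $-2\Phi(t)^2$ and $\Phi(t)^2$. So the coefficient of $h^3$ is
\[
\Bigl(\int\Phi^2\tilde g\Bigr)(U^2W-2UWU+WU^2)\one=\frac43[U,[U,W]]\one .
\]
In $4P-5P\tilde P$ the terms with $W$ cancel, leaving $\frac{20}3\Gamma\one$.\qed

\subsection*{Proof of (b)}
The total jump rate is at most $CL$, so $\EE(u_1+u_3)^3\le CL^3$. By H\"older's inequality, it suffices to bound the sixth moments of $u_1-u_3$ and $\tilde P$ by $CL^3$. On $\mathcal N(L)$, each is a sum of at most $2L$ independent variables with bounded sixth moments, which are centred by stationarity. Rosenthal's inequality gives the bound.

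On $\mathcal A^\pm(L,J)$ we use a standard coupling of Dobrushin type. Let $\Delta_i(a,b)$ be the expected meeting time of two independent $q_i$-chains started at $a$ and $b$. For $a\ne b$ it lies in $[1/2,C]$, and its drift under the two independent chains is $-1$. Put $\Delta(z,z')=\sum_i\Delta_i(z_i,z_i')$.

Couple two copies of the ensemble as follows. Coordinates that differ move independently, and coordinates that agree move together at the largest possible rate. Since $\lambda_i,\mu_i=1+O(J_0)$, each differing coordinate contributes at most $-1+CJ_0$ to the drift of $\Delta$. An agreeing coordinate $i$ contributes at most $C\sum_jG_{ij}\ind(z_j\ne z_j')$. The column sums of $G$ are at most $J_0$. For small $J_0$ the total drift is therefore at most $-c\Delta$, and
\begin{equation}\label{e:contract}
\EE\,\Delta(Z_t,Z_t')\le e^{-ct}\Delta(Z_0,Z_0')\le CLe^{-ct}
\end{equation}
for any two initial states. This argument also covers $A=B=0$.

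We use the Burkholder--Rosenthal inequality in the following form. A martingale starting at zero, with jumps at most $C$ and predictable quadratic variation at most $CL$, has sixth moment $O(L^3)$.

Let $f=U\one$ be the intensity of upward jumps. Changing one coordinate changes $f$ by at most $C$. By \eqref{e:contract}, it changes $e^{tQ}f$ by at most $Ce^{-ct}$. The martingale $e^{(s-t)Q}f(Z_t)-e^{sQ}f(Z_0)$, $0\le t\le s$, thus satisfies the two conditions uniformly in $s$. Letting $s\to\infty$ gives $\pi\bigl((f-\pi f)^6\bigr)\le CL^3$. Finally, $\int g=0$ implies
\[
u_1-u_3=\int g(t/h)\,d\mathcal M_t+\int g(t/h)\bigl(f(Z_t)-\pi f\bigr)\,dt,
\]
where $\mathcal M$ is the compensated number of upward jumps. Both terms have sixth moment at most $CL^3$. The same argument with $W$ and $\tilde g$ handles $\tilde P$.\qed

\subsection*{Proof of (c)}
Write $U=\sum_iU_i$ according to the channel that opens. We have $U_i^2=U_iDU_i=0$, and reciprocity gives $U_iU_j=U_jU_i$. Hence $\Gamma=2\sum_{i<j}\Gamma_{ij}$, with
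\[
\Gamma_{ij}=U_iU_jD+DU_iU_j-U_iDU_j-U_jDU_i .
\]
Use $D=D^\circ-V$ as in the proof of Theorem~\ref{t:ident}. Since $D_l^\circ$ commutes with $U_i$ for $l\ne i$, the part $D^\circ$ contributes nothing. So $\Gamma_{ij}\one(z)$ vanishes unless $i,j\notin x$, and in that case it equals
\[
\lambda_i(x)\lambda_j(x\cup\{i\})\sum_{a\in\mathcal O_i,\,b\in\mathcal O_j}q_i(z_i,a)\,q_j(z_j,b)\bigl\{v(z^a)+v(z^b)-v(z)-v(z^{ab})\bigr\}.
\]
Here $z^a$, $z^b$ and $z^{ab}$ arise from $z$ by moving $i$ to $a$, $j$ to $b$, or both. By \eqref{e:v} and \eqref{e:pair}, channel $i$ contributes
\[
\lambda_i(x)\chi_i(z_i)(e^{A_{ij}}-1)+\mu_i(x\cup\{i\})\chi_i(a)(1-e^{-B_{ij}})
\]
to the braces. This term has the sign of the coupling, and its modulus is at least $cG_{ij}$ when $(z_i,a)=(c_i,o_i)$. The same holds for channel $j$, with $G_{ji}$. Any other channel $l$ contributes at most $CG_{li}G_{lj}$ in modulus. Since $\sum_{l,i,j}G_{li}G_{lj}\le J_0\sum_{l,i}G_{li}$, we obtain
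\[
\pm\Gamma\one(z)\ge c\sum_{i\ne j}G_{ij}\,\ind(z_i=c_i,\ z_j=c_j)-CJ_0\sum_{i,j}G_{ij},
\]
with constants that do not depend on $J_0\le1/2$.

Whatever the other channels do, the allowed transitions of $i$ and $j$ have rates between two positive constants. The pair can reach $(c_i,c_j)$ in at most $2d$ jumps. From any initial state, it is therefore at $(c_i,c_j)$ at time one with probability at least $c$. Hence $\pm e^Q\Gamma\one\ge(c-CJ_0)\sum_{i,j}G_{ij}$, which proves (c) for small $J_0$.\qed

\end{document}
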